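\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[OT2,T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=1.2in]{geometry}
\usepackage[breaklinks]{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\N}{N}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\A{\mathbb{A}}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\begin{document}

\title[The Hasse norm principle and triple transitivity]
{The Hasse norm principle for $A_n$-extensions via triple transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Macedo proved that a degree $n\geq 5$ extension of number fields whose normal
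closure has group $A_n$ satisfies the Hasse norm principle, and that its norm
one torus satisfies weak approximation. We give a short proof, the same for
all $n$, from class field theory and one elementary lemma. The only property
of $A_n$ that it uses is triple transitivity.
\end{abstract}

\maketitle

\section{Introduction}

An extension $K/k$ of number fields satisfies the \textit{Hasse norm
principle} (HNP) if
\[
k^*\cap \N_{K/k}(\A_K^*)=\N_{K/k}(K^*),
\]
where $\A_K^*$ is the idèle group of $K$. A companion question concerns the
norm one torus $T=R^1_{K/k}\mathbb{G}_m$, whose points over a commutative
$k$-algebra $R$ are the elements of norm $1$ in $(K\otimes_k R)^*$. This torus
satisfies \textit{weak approximation} if $T(k)$ is dense in
$\prod_{v\in S}T(k_v)$ for every finite set $S$ of places of $k$.

Write $n=[K:k]$, and let $G$ be the Galois group of the normal closure of
$K/k$. Hasse \cite{hasse} showed that the HNP is true for cyclic extensions
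and can fail for biquadratic ones. Later work established it when
\begin{itemize}
\item $n$ is prime, or $G$ is dihedral of order $2n$ (Bartels
\cite{bar1,bar2});
\item $G\cong S_n$ (Voskresenski\u{\i} and Kunyavski\u{\i}, see
\cite{vosk88});
\item $G$ is the Mathieu group $M_n$, with $n\in\{11,12,22,23,24\}$ (Hoshi,
Kanai and Yamasaki \cite{HKY}, by computer).
\end{itemize}
For $n=4$ and $G\cong A_4$, exactly one of the HNP and weak approximation
holds (Kunyavski\u{\i} \cite{kun}). Our purpose is to give a simple proof of
the following theorem of Macedo \cite[Theorem 1.1]{mac}, which covers all
larger alternating groups.

\begin{thm}[Macedo]\label{thman}
Suppose that $K/k$ is an extension of number fields of degree $n\geq5$ whose
normal closure has Galois group isomorphic to $A_n$. Then $K/k$ satisfies the
HNP and $R^1_{K/k}\mathbb{G}_m$ satisfies weak approximation.
\end{thm}

The proof in \cite{mac} uses Voskresenski\u{\i}'s exact sequence and flasque
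resolutions to reduce to the vanishing of a cohomology group. It then has
three cases: a calculation in the Schur cover of $A_n$ for $n\geq8$, a theorem
of Colliot-Thélène and Sansuc for $n=5,7$, and a computer calculation for
$n=6$. Macedo and Newton \cite{MN} went on to study extensions of arbitrary
degree with $A_n$-normal closure. They also use covering groups, and treat
$A_6$ and $A_7$ separately. We need none of these ingredients, and we obtain a
more general statement.

\begin{thm}\label{thm3}
Let $K=k(\alpha)$ be an extension of number fields of degree at least $3$,
with normal closure $F$. If $\Gal(F/k)$ acts $3$-transitively on the
conjugates of $\alpha$, then $K/k$ satisfies the HNP and
$R^1_{K/k}\mathbb{G}_m$ satisfies weak approximation.
\end{thm}

Theorem \ref{thm3} also contains the results on $S_n$ ($n\geq3$) and on the
Mathieu groups listed above.

The argument is modelled on the classical deduction of Hasse's theorem from
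Hilbert's Theorem 90 for idèle classes. The closest earlier method is that of
Drakokhrust and Platonov \cite{DP}, developed further in
\cite[Sections 4 and 5]{MN}. It expresses obstructions to the HNP by comparing
$H\cap[G,G]$ with the focal subgroup of a point stabiliser $H$, in $G$ or in a
covering group of $G$. We make this comparison in the Weil group. What makes
the proof short is that the comparison can be made in \emph{any} group acting
$3$-transitively, without knowing anything about the kernel of the action.

Section 2 contains this group-theoretic lemma. In Section 3 we turn it into a
form of Hilbert's Theorem 90, from which both theorems follow directly.

\subsection*{Notation}
For a number field $E$, we write $\A_E$ for its adèle ring, $E_v$ for its
completion at a place $v$, and $C_E=\A_E^*/E^*$ for its idèle class group. The
derived subgroup of a group $W$ is $[W,W]$. Groups act on the left. An action
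on a set with at least three elements is \textit{$3$-transitive} if it is
transitive on ordered triples of distinct elements. The group may be infinite
and the action need not be faithful.

\section{Homomorphisms of triply transitive groups}

In this section, $W$ is a group acting $3$-transitively on a set $\Omega$. Fix
distinct points $\alpha,\beta\in\Omega$ and an element $s\in W$ interchanging
them. Let $H$ be the stabiliser of $\alpha$ and let $U$ be the subgroup fixing
both $\alpha$ and $\beta$. Note that $sUs^{-1}=U$.

\begin{lemma}\label{lemext}
Let $\chi\colon H\to A$ be a homomorphism to an abelian group such that
$\chi(sus^{-1})=\chi(u)$ for all $u\in U$. Then $\chi$ extends to a
homomorphism $W\to A$. In particular, $\chi$ is trivial on $H\cap[W,W]$.
\end{lemma}

\begin{proof}
We write $A$ additively. As $H$ is transitive on $\Omega\setminus\{\alpha\}$,
the complement of $H$ in $W$ is $HsH$. Define $\theta\colon HsH\to A$ by
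\[
\theta(h_1sh_2)=\chi(h_1)+\chi(h_2)\qquad(h_1,h_2\in H).
\]
To see that this is well defined, suppose that $h_1sh_2=h_3sh_4$ with
$h_i\in H$, and put $u=h_2h_4^{-1}$. Then $sus^{-1}=h_1^{-1}h_3$ fixes
$\alpha$, so $u$ fixes $\beta$ as well as $\alpha$. The hypothesis gives
$\chi(h_3)-\chi(h_1)=\chi(h_2)-\chi(h_4)$, as required. By construction,
\begin{equation}\label{equiv}
\theta(h_1gh_2)=\chi(h_1)+\theta(g)+\chi(h_2)
\qquad(h_1,h_2\in H,\ g\notin H).
\end{equation}

\medskip
\noindent\textbf{Claim:} The element $c=\theta(x)+\theta(y)-\theta(xy)$ is the
same for all pairs $(x,y)$ with $x,y,xy\notin H$.

\smallskip
\noindent\textbf{Proof of claim:} The condition on $(x,y)$ says that the
points $x^{-1}\alpha$, $\alpha$, $y\alpha$ are distinct. If $(x',y')$ is
another such pair, then $3$-transitivity provides $h\in H$ with
$hx^{-1}\alpha=(x')^{-1}\alpha$ and $hy\alpha=y'\alpha$. Hence there are
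$h_1,h_2\in H$ such that
\[
x'=h_1xh^{-1},\qquad y'=hyh_2,\qquad x'y'=h_1xyh_2 .
\]
The claim now follows from \eqref{equiv}.

\medskip
Define $\psi\colon W\to A$ to be $\chi$ on $H$ and $\theta-c$ outside $H$.
Then
\begin{equation}\label{hom}
\psi(xy)=\psi(x)+\psi(y)
\end{equation}
whenever $xy\notin H$: use \eqref{equiv} if $x$ or $y$ lies in $H$, and the
claim otherwise. If $xy\in H$, choose $z\in W$ with
$z\alpha\notin\{\alpha,y^{-1}\alpha\}$. Neither $xyz$ nor $yz$ lies in $H$, so
\[
\psi(xy)+\psi(z)=\psi(xyz)=\psi(x)+\psi(yz)=\psi(x)+\psi(y)+\psi(z).
\]
Thus \eqref{hom} holds for all $x,y\in W$, and $\psi$ is the desired
extension.
\end{proof}

\begin{rem}
The idea of the claim has a precedent in the study of equiangular lines. There
Zhu \cite{zhu} and King \cite{king} exploit the fact that a $3$-transitive
symmetry group makes the ``triple products'' of the lines constant.
\end{rem}

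\begin{rem}
Double transitivity is not enough, in keeping with the behaviour of
$A_4$-quartics. The group $W=\operatorname{SL}_2(\mathbb{F}_3)$ acts on
$\mathbb{P}^1(\mathbb{F}_3)$ through $A_4$. Here $H$ is cyclic of order $6$
and $U=\{\pm1\}$ is central, so the identity map of $H$ satisfies the
condition on $\chi$. It does not extend to $W$, because $-1\in[W,W]$.
\end{rem}

\section{Arithmetic consequences}

We shall apply Lemma \ref{lemext} to the relative Weil group of the normal
closure. The following standard form of the reciprocity law is the only
substantial result that our proof quotes. It holds for every Galois extension,
and rests on the same theory of the fundamental class as the duality theorems
behind the earlier proofs.

\begin{thm}[Weil]\label{thmweil}
Let $F/k$ be a Galois extension of number fields. There are a group $W$ and a
surjective homomorphism $\pi\colon W\to\Gal(F/k)$ with the following property.
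For each intermediate field $E$, put $W_E=\pi^{-1}(\Gal(F/E))$. Then there are
surjective homomorphisms $r_E\colon W_E\to C_E$, with kernel $[W_E,W_E]$, such
that
\begin{enumerate}
\item[(a)] $r_E(w)=\N_{E'/E}(r_{E'}(w))$ for $E\subseteq E'\subseteq F$ and
$w\in W_{E'}$;
\item[(b)] $r_{\sigma E}(gwg^{-1})=\sigma(r_E(w))$ for $w\in W_E$, $g\in W$
and $\sigma=\pi(g)$.
\end{enumerate}
\end{thm}

\begin{proof}
The construction is due to Weil \cite{weil}. See \cite[Chapter XV]{AT} or
\cite[\S\S1.1--1.2]{tate}.\footnote{In \cite{tate}, $W$ is the topological
group $W_{F/k}$, an extension of $\Gal(F/k)$ by $C_F$, and $\ker r_E$ is
described as the closure of $[W_E,W_E]$. This makes no difference. The
subgroup $[W_E,C_F]$ is compact, because $C_F$ is the product of its maximal
compact subgroup and a copy of $\mathbb{R}$ fixed by the Galois group. The
centre of $W_E/[W_E,C_F]$ has finite index, so the derived subgroup of this
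quotient is finite. Hence $[W_E,W_E]$ is compact.}
\end{proof}

Assume now the hypotheses of Theorem \ref{thm3}. Put $G=\Gal(F/k)$ and
$T=R^1_{K/k}\mathbb{G}_m$, and let $\Omega\subset F$ be the set of conjugates
of $\alpha$ over $k$. Choose $\beta\in\Omega\setminus\{\alpha\}$ and
$\sigma\in G$ interchanging $\alpha$ and $\beta$. Then $\sigma$ restricts to a
$k$-automorphism of $L=k(\alpha,\beta)$. For $R=k$, $k_v$ or $\A_k$, define a
homomorphism
\[
\delta\colon (L\otimes_kR)^*\longrightarrow (K\otimes_kR)^*,
\qquad \delta(y)=\N_{L/K}(y/\sigma y).
\]
Its image lies in $T(R)$, since $\N_{L/k}(\sigma y)=\N_{L/k}(y)$. These maps
are compatible with one another, so they also induce a homomorphism
$\delta\colon C_L\to C_K$. The next result, our analogue of Hilbert's Theorem
90, says that every idèle class of norm one lies in $\delta(C_L)$.

\begin{prop}\label{prop90}
If $x\in\A_K^*$ and $\N_{K/k}(x)\in k^*$, then $x=\xi\,\delta(y)$ for some
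$\xi\in K^*$ and $y\in\A_L^*$.
\end{prop}

\begin{proof}
The group $W$ of Theorem \ref{thmweil} acts $3$-transitively on $\Omega$
through $\pi$. In the notation of Section 2 we have $H=W_K$ and $U=W_L$, and
we take for $s$ any lift of $\sigma$. Let $\chi\colon W_K\to C_K/\delta(C_L)$
be the homomorphism induced by $r_K$. For $u\in W_L$, properties (a) and (b)
give
\[
\frac{r_K(u)}{r_K(sus^{-1})}
=\N_{L/K}\left(\frac{r_L(u)}{\sigma(r_L(u))}\right)=\delta(r_L(u)),
\]
so $\chi$ satisfies the hypothesis of Lemma \ref{lemext}.

Write the class of $x$ in $C_K$ as $r_K(h)$, with $h\in W_K$. By (a), $r_k(h)$
is the class of $\N_{K/k}(x)$ in $C_k$, which is trivial. Hence
$h\in W_K\cap[W,W]$, and Lemma \ref{lemext} shows that $\chi(h)$ is trivial.
This means that the class of $x$ lies in $\delta(C_L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $a\in k^*$ be the norm of an idèle $x\in\A_K^*$, and write
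$x=\xi\,\delta(y)$ as in Proposition \ref{prop90}. Since $\delta(y)$ has norm
$1$, we get $a=\N_{K/k}(\xi)$. This proves the HNP.

Next, let $S$ be a finite set of places of $k$ and let $t_v\in T(k_v)$ for
$v\in S$. Let $x\in\A_K^*$ be the idèle whose component in $(K\otimes_kk_v)^*$
is $t_v$ for $v\in S$ and $1$ for $v\notin S$. It has norm $1$, so Proposition
\ref{prop90} gives $x=\xi\,\delta(y)$, and taking norms shows that
$\xi\in T(k)$. By weak approximation in the field $L$, there is a sequence
$(\eta_m)$ in $L^*$ converging to $y_v$ in $(L\otimes_kk_v)^*$ for each
$v\in S$. As $\delta$ is continuous, the points $\xi\,\delta(\eta_m)\in T(k)$
converge to $\xi\,\delta(y_v)=t_v$ for each $v\in S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thman}]
Write $K=k(\alpha)$. The Galois group of the normal closure has order $n!/2$
and permutes the $n$ conjugates of $\alpha$ faithfully. Its image in $S_n$
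therefore has index $2$, and so is the group of even permutations. This group
is $3$-transitive for $n\geq5$: if a permutation taking one triple to another
is odd, we precompose it with a transposition of two points outside the first
triple. Theorem \ref{thm3} now applies.
\end{proof}

This completes the proofs. We close by showing that Lemma \ref{lemext} works
equally well in the cohomological framework of \cite{mac}, with no reference
to Weil groups.

\begin{rem}
Let $\hat T$ be the character module of $T$, and let $\Sha^q_\omega(G,-)$
denote the group of classes in $\operatorname{H}^q(G,-)$ that vanish on every
cyclic subgroup. By \cite[Theorem 6]{vosk70} and
\cite[Proposition 9.5]{CTS}, the conclusion of Theorem \ref{thm3} is
equivalent to $\Sha^2_\omega(G,\hat T)=0$. Here is a direct proof of this
vanishing.

Let $P$ be the $G$-module of maps $\Omega\to\Q/\Z$. Its quotient by the
constant maps is $D=\hat T\otimes\Q/\Z$, and
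$\Sha^2_\omega(G,\hat T)\cong\Sha^1_\omega(G,D)$ because $\hat T\otimes\Q$ is
cohomologically trivial. Let $f\colon G\to D$ be a cocycle that is a
coboundary on every cyclic subgroup. The group
\[
W=\{(p,g)\in P\rtimes G : p\text{ lifts }f(g)\}
\]
acts $3$-transitively on $\Omega$ through $G$, and $\chi(p,g)=p(\alpha)$ is a
homomorphism on the stabiliser of $\alpha$. If $u=(p,g)$ fixes $\alpha$ and
$\beta$, then $\chi(sus^{-1})=p(\beta)$, and this equals $p(\alpha)$ because
$f(g)\in(g-1)D$. So $\chi$ extends to a homomorphism $\psi\colon W\to\Q/\Z$.
The map $g\mapsto p-\psi(p,g)$ does not depend on the choice of the lift $p$,
and is a cocycle $G\to P$ lifting $f$. Its value at any $g$ fixing $\alpha$ is
a function vanishing at $\alpha$, so it is a coboundary by Shapiro's lemma.
Hence $f$ is a coboundary too.
\end{rem}

\end{document}
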